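\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=0.9in]{geometry}
\usepackage{amssymb,enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{font=\normalfont}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\AC}{\mathsf{AC}}
\newcommand{\LM}{\mathsf{LM}}
\newcommand{\KWP}{\mathsf{KWP}}
\newcommand{\Lset}{\mathcal L_{\mathrm{Set}}}
\newcommand{\G}{\mathcal G}
\newcommand{\Grpr}{\mathsf{Grp}_{\mathrm r}}
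\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\K}{\mathcal K}
\newcommand{\A}{\mathcal A}
\newcommand{\topiso}{\cong_{\mathrm{top}}}
\title[Elementary extensions with prescribed automorphisms]{Automorphism groups of elementary extensions\\ of models of set theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Enayat realized every right-orderable group as the automorphism group of a model of any given completion of $\ZF+\mathsf{V=OD}$. We remove the hypothesis $\mathsf{V=OD}$, and replace elementary equivalence by elementary extension.

\medskip\noindent\textbf{Theorem A.} \emph{For every model $\M$ of $\ZF$ and every right-orderable group $G$, there is an elementary extension $\N$ of $\M$ with $\Aut(\N)\cong G$ and $|N|=\max(\aleph_1,|M|,|G|)$. If $\M$ satisfies Choice, then $\aleph_1$ can be omitted, and the natural numbers of $\N$ can be made to end extend those of $\M$ properly.}

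\medskip\noindent\textbf{Theorem B.} \emph{For every consistent extension $T$ of $\ZFC$ or of $\ZF+\LM$, where $\LM$ is the Leibniz--Mycielski axiom, the automorphism groups of models of $T$ are exactly the right-orderable groups.}

\medskip\noindent Theorem B answers a question of Enayat. We also show that both refinements in Theorem A can fail without Choice.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

How freely can one choose the automorphism group of a model of set theory once its complete theory, or even an elementary submodel, has been fixed? Following Enayat \cite{E}, let $\G(T)$ be the class of groups isomorphic to the automorphism group of a model of $T$, and let $\Grpr$ be the class of right-orderable groups. We assume that $\ZF$ is consistent.

For arithmetic the answer is known. Building on work of Gaifman \cite{Gaifman}, Schmerl \cite{Schmerl} proved that $\G(\mathsf{PA})=\Grpr$, and his result has the following relative form.

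\begin{theorem}[{Kossak--Schmerl \cite[Theorem 5.4.4]{KS}}]\label{ks}
If $G\in\Grpr$, then every model of $\mathsf{PA}$ has an elementary end extension whose automorphism group is isomorphic to $G$.
\end{theorem}

Enayat transferred this to set theories with definable Skolem functions. For $\M\models\ZF$, let $\A_\M^+$ be the arithmetic of $\M$, expanded by the restrictions to $\omega^\M$ of all relations definable in $\M$ without parameters.

\begin{theorem}[{Enayat \cite[Theorem A(2)]{E}}]\label{enayat}
If $\M\models\ZF+\mathsf{V=OD}$ and $G\in\Grpr$, then some $\N\equiv\M$ has $\Aut(\N)\cong G$ and admits an elementary end embedding $\A_\M^+\to\A_\N^+$.
\end{theorem}

He deduced that $\G(\ZFC)=\G(\ZF+\LM)=\Grpr$, where $\LM$ is the Leibniz--Mycielski axiom of \cite{LM}. He then asked \cite[Question 2]{E} whether $\G(T)=\Grpr$ for every consistent extension $T$ of $\ZFC$ or of $\ZF+\LM$, and in particular for $\ZF+\LM+\neg\AC$. The trivial group was known to belong to all these classes, since models of such $T$ in which every ordinal is definable exist and are rigid \cite{Paris,EParis}. Shelah has general methods for eliminating undefinable automorphisms in cardinalities above the continuum; see \cite{ShBA}.

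Our main theorem needs no hypothesis on the model. We call $\N\succ\M$ an \emph{$\omega$-end extension} if $\omega^\M$ is an initial segment of $\omega^\N$, and a \emph{proper} one if also $\omega^\M\ne\omega^\N$. The inclusion is then an elementary end embedding $\A_\M^+\to\A_\N^+$. Every right-orderable group $G$ is the automorphism group of a linearly ordered structure of size $|G|$, so the following statement includes the one in the abstract.

\begin{theoremA}
Let $\M\models\ZF$, let $\K$ be a linearly ordered structure, and let $\kappa\geq\max(|M|,|K|)$ be a cardinal.
\begin{enumerate}[label=(\arabic*)]
\item If $\M\models\AC$, then $\M$ has a proper elementary $\omega$-end extension $\N$ such that
\begin{equation}\label{eq:main}
|N|=\kappa\quad\text{and}\quad\Aut(\N)=\Aut(\N/M)\topiso\Aut(\K).
\end{equation}
\item If $\kappa$ is uncountable, then $\M$ has an elementary extension $\N$ satisfying \eqref{eq:main}. For countable $\M$ it can be chosen to be a proper $\omega$-end extension.
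\item If $\kappa$ is uncountable, then some $\N\equiv\M$ of cardinality $\kappa$ has $\Aut(\N)\topiso\Aut(\K)$ and admits an elementary end embedding $\A_\M^+\to\A_\N^+$.
\end{enumerate}
\end{theoremA}

Part (1) is the counterpart of Theorem~\ref{ks} for $\ZFC$, in every possible cardinality. Part (3) shows that $\mathsf{V=OD}$ can simply be deleted from Theorem~\ref{enayat}.

Let $\KWP_n$ be the Kinna--Wagner principle stating that every set injects into $\mathcal P^n(\alpha)$ for some ordinal $\alpha$. Thus $\KWP_0$ is $\AC$, and $\LM$ implies $\KWP_1$ by \cite[Theorem 2.1]{LM}. The next result answers Enayat's question affirmatively.

\begin{theoremB}
For every consistent extension $T$ of $\ZF$ in the language of set theory, $\Grpr\subseteq\G(T)$. Equality holds if $T$ proves $\KWP_n$ for some $n<\omega$, and in particular if $T$ extends $\ZFC$ or $\ZF+\LM$.
\end{theoremB}

Both differences between parts (1) and (2) of Theorem A are unavoidable.

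\begin{theoremC}
\begin{enumerate}[label=(\arabic*)]
\item There is a consistent extension of $\ZF$ with no countable rigid model.
\item There is a model of $\ZF$ with no proper elementary $\omega$-end extension.
\end{enumerate}
\end{theoremC}

To prove Theorem A we build $\N$ from iterated ultrapowers in the manner of Gaifman, so that $G=\Aut(\K)$ acts on it. Without Choice, the ultrapowers use a generic enumeration of the universe. The difficulty is that an automorphism of $(N,\in)$ need not respect the enumeration, the ultrafilters, or any other auxiliary choice. We therefore use types whose realizations cannot be computed from much smaller numbers. Each such realization determines a number, which we call a \emph{marker}, that can be recognized from the order and a closure operator alone. As in Schmerl's proof, we record the orbits of $G$ in the model; here they are recorded by the markers.

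It then remains to show that automorphisms respect the closure operator, and that they are determined by their action on $\omega$. For uncountable models we use a chain of length $\omega_1$, together with the argument by Fodor's lemma familiar from rather classless models of arithmetic \cite{SchmerlRC}. For countable models we strengthen the omitting types argument of Paris \cite{Paris}, and use the $\omega_1$ of the model instead.

The sections are arranged as follows.
\begin{itemize}
\item Section~\ref{sec:prelim} fixes terminology.
\item Section~\ref{sec:ultra} constructs enumerations and iterated ultrapowers.
\item Section~\ref{sec:markers} introduces markers.
\item Sections~\ref{sec:uncountable} and~\ref{sec:countable} treat uncountable and countable extensions, and prove Theorems A and B.
\item Section~\ref{sec:limits} proves Theorem C, and Section~\ref{sec:questions} states what is left open.
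\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and conventions}
The metatheory is $\ZFC$, and $\Lset=\{\in\}$. A structure $\M$ has universe $M$, and $\prec$ allows equality. For $a\in M$ we put $a^\M=\{x\in M:\M\models x\in a\}$. A \emph{number} of $\M$ is an element of $\omega^\M$, and intervals such as $[0,n)$ consist of numbers. Tuples have standard length. A \emph{finite set} or \emph{finite sequence of $\M$} is one that is finite in the sense of $\M$. Definitions may use parameters unless we say otherwise.

When $\M$ is an expansion of an $\Lset$-structure, definability and elementarity refer to the expanded language, but $\Aut(\M)$ \emph{always denotes the automorphism group of the $\Lset$-reduct}. The pointwise stabilizer of $B$ is $\Aut(\M/B)$. Automorphism groups carry the topology of pointwise convergence, and $\topiso$ means isomorphism of topological groups.

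\subsection{Right-orderable groups}
A \emph{linearly ordered structure} is a nonempty structure, in any language, with a linear order among its relations. If $G$ is right-ordered by $<$, then the automorphisms of $(G,<)$ expanded by all left translations are exactly the right translations. Conversely, every group of automorphisms of a linear order is right-orderable (Cohn and Conrad; see \cite[Theorem 2.3]{E}).

The following lemma is due to Friedman for $n=0$; see \cite[p.~326]{Cohen} and \cite[Proposition 4.9]{E}. His argument works for all $n$.

\begin{lemma}\label{faithful}
If $n<\omega$ and $\M\models\ZF+\KWP_n$, then an automorphism of $\M$ that fixes every ordinal is the identity.
\end{lemma}
\begin{proof}
By Extensionality and induction on $n$, it fixes every member of $\mathcal P^n(\alpha)$, and hence every binary relation on $\mathcal P^n(\alpha)$. By $\KWP_n$, every set is the image of such a member under the Mostowski collapse of such a relation.
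\end{proof}

\section{Enumerations and iterated ultrapowers}\label{sec:ultra}

\subsection{Enumerated models}

\begin{definition}
An \emph{enumerated model} is a model $\M$ of $\ZF$ expanded by a surjection $f:\omega^\M\to M$, in which $\in$-induction holds for all formulas of the expanded language. A \emph{suitable model} is either a model of $\ZFC$ in $\Lset$ or an enumerated model.
\end{definition}

Separation and Replacement are not required for formulas involving $f$. A suitable model does satisfy induction on $\omega$ for all formulas. Hence its definable subsets of finite sets are sets, as are the restrictions of its definable functions to finite sets. An enumerated model has definable Skolem functions: choose the witness with least $f$-index.

\begin{lemma}\label{enumerate}
Let $\M\models\ZF$.
\begin{enumerate}[label=(\alph*)]
\item If $\M$ is countable, it expands to an enumerated model.
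\item Some elementary extension of $\M$ of cardinality $|M|$ expands to an enumerated model.
\item Some $\M'\equiv\M$ with $|M'|\leq|M|$ expands to an enumerated model and admits an elementary end embedding $\A_\M^+\to\A_{\M'}^+$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) We use forcing in the style of Feferman \cite{Feferman}. Conditions are the finite sequences of $\M$, and $f$ is treated as a binary relation. A condition $s$ forces an atomic $\Lset$-sentence if it is true, and forces $f(n)=x$ if $s(n)=x$. It forces a conjunction if it forces both conjuncts, forces $\exists x\,\varphi$ if it forces an instance, and forces $\neg\varphi$ if no extension forces $\varphi$. For each formula this relation is definable in $\M$.

Starting from any condition, choose a chain meeting every definable dense class. Its union $f$ maps $\omega^\M$ onto $M$. By induction on formulas, a sentence holds in $(\M,f)$ if and only if some member of the chain forces it.

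Given $\varphi(x)$ and $s_0$, either $s_0$ forces $\neg\exists x\,\varphi$, or there is an $x$ of least rank such that some $s\supseteq s_0$ forces $\varphi(x)$. In the latter case $s$ forces $\neg\varphi(y)$ for all $y\in x$. By density, every nonempty class definable in $(\M,f)$ has an $\in$-minimal member.

(b) Apply (a) to a countable model of $\operatorname{Th}(\M)$, and use compactness and the L\"owenheim--Skolem theorem.

(c) List the parameter-free formulas of the expanded language in one number variable as $\varphi_k(u)$, $k<\omega$. Write $\varphi^1=\varphi$ and $\varphi^0=\neg\varphi$. We choose functions $\varepsilon_k:\omega\to2$ in $\M$, by external recursion, so that $\M$ satisfies for each $k$:
\begin{equation}\label{eq:force}
\text{for every $m$, some condition forces $\varphi_j(u)^{\varepsilon_j(u)}$ for all $j<k$ and $u<m$.}
\end{equation}
Suppose \eqref{eq:force} holds for $k$, and work in $\M$. Call $\sigma\in2^{<\omega}$ good if for every $m$ some condition as in \eqref{eq:force} also forces $\varphi_k(u)^{\sigma(u)}$ for all $u<|\sigma|$. The empty sequence is good. Every good $\sigma$ has a good immediate successor, because every condition has an extension deciding $\varphi_k(|\sigma|)$. Let $\varepsilon_k$ be the leftmost branch through the good sequences.

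Let $\Gamma$ consist of the axioms for enumerated models, the $\Lset$-sentences with number parameters that hold in $\M$, and all $\varphi_k(u)^{\varepsilon_k(u)}$ with $k<\omega$ and $u\in\omega^\M$. By \eqref{eq:force} and the proof of (a), each finite part of $\Gamma$ holds in a generic expansion of a countable elementary submodel of $\M$. Take the Skolem hull of $\omega^\M$ in a model of $\Gamma$, and let $\M'$ be its reduct. The inclusion $\A_\M^+\to\A_{\M'}^+$ is elementary.

Each number $x$ of $\M'$ is $F(v)$ for a Skolem function $F$ and some $v\in\omega^\M$. Some $\varphi_k(\langle u,v\rangle)$ expresses $u<F(v)$, so $\{u\in\omega^\M:u<x\}$ is definable in $\M$. If $x$ is below an element of $\omega^\M$, then there is a least $u\in\omega^\M$ outside this set, and $x=u$.
\end{proof}

\subsection{Tame extensions}
A type over $\M$ is \emph{definable over} $B\subseteq M$ if, for each formula $\varphi(\bar x,\bar y)$, the set of $\bar b$ with $\varphi(\bar x,\bar b)$ in the type is definable with parameters from $B$.

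\begin{definition}
An elementary extension $\N$ of a suitable model $\M$ is \emph{tame} if the type over $M$ of every tuple from $N$ is definable over a finite subset of $M$.
\end{definition}

In particular, the trace on $M$ of a relation definable in $\N$ is then definable in $\M$.

\begin{lemma}\label{tame}
\begin{enumerate}[label=(\alph*)]
\item Tame extensions are closed under composition and under unions of continuous chains.
\item In a tame extension of $\M$, finite sets of $\M$ acquire no new members. Hence tame extensions are $\omega$-end extensions.
\item Suppose $\M_1\prec\M\prec\N$, and $\tp(\bar x/M)$ is definable over $M_1$. Then every element of $M$ definable in $\N$ from $M_1$ and $\bar x$ belongs to $M_1$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), substitute one defining scheme into another, and use induction along the chain. For (b), it suffices to consider a number $x$ below a number of $\M$. The set $\{u\in\omega^\M:u<x\}$ is definable in $\M$, and the least number of $\M$ outside it is $x$. For (c), if $b\in M$ is the unique solution of $\varphi(\bar x,y,\bar m)$ with $\bar m$ from $M_1$, then the defining scheme yields a definition of $b$ in $\M$ over $M_1$.
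\end{proof}

Call a complete type $p(x)$ over a suitable $\M$ \emph{admissible} if it is definable over a finite set and contains a formula $x\in a$ with $a\in M$. Its defining scheme extends it canonically to every larger set of parameters.

Let $I$ be a linear order, and let $p_i$ be admissible for $i\in I$. By compactness there are \emph{generators} $c_i$, $i\in I$, such that each $c_i$ realizes the canonical extension of $p_i$ to $M\cup\{c_j:j<i\}$. Induction on finite subsets of $I$ shows that their joint type over $M$ is unique. For $J\subseteq I$, let $\M[J]$ be the definable closure of $M\cup\{c_j:j\in J\}$.

Each $\M[J]$ is an elementary extension of $\M$. For enumerated models this is due to the Skolem functions. For models of $\ZFC$ it holds because a tuple of generators lies in a set of $\M$, and Collection and Choice give functions in $\M$ that select witnesses on that set. We call $\M[I]$ an \emph{iterated ultrapower}, and use $\M[{<}i]$ and $\M[{\leq}i]$ in the obvious sense. The next lemma collects standard facts, as in \cite{Gaifman}.

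\begin{lemma}\label{iteration}
\begin{enumerate}[label=(\alph*)]
\item If $J$ is an initial segment of $I$, the type over $\M[J]$ of a tuple of generators indexed outside $J$ is definable over a finite subset of $M$. Hence $\M[I]$ is tame over $\M[J]$.
\item Each $y\in\M[I]\setminus M$ lies in $\M[{\leq}i]\setminus\M[{<}i]$ for some $i$.
\item Let $g$ be an automorphism of $\M$ in its full language, and let $\sigma$ be an automorphism of $I$ with $g(p_i)=p_{\sigma(i)}$ for all $i$. Then $g$ extends to a unique automorphism of $\M[I]$, in the full language, sending each $c_i$ to $c_{\sigma(i)}$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), apply the defining schemes in decreasing order of the indices. For (b), choose a finite $S$ of least size with $y\in\M[S]$, and put $i=\max S$. If $y\in\M[{<}i]$, then (a) and Lemma~\ref{tame}(c) give $y\in\M[S\setminus\{i\}]$, a contradiction. Part (c) follows from the uniqueness of the joint type.
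\end{proof}

\section{Markers}\label{sec:markers}

\subsection{Incompressible types}
Work in a suitable model. Put
\[
t(0)=2,\qquad t(n+1)=2^{t(n)},\qquad B_n=[t(n),t(n+1)).
\]
The \emph{label} of a number $n$ is its first coordinate under Cantor's pairing function. A definable set $X\subseteq\omega$ is \emph{$\ell$-large} if for every number $k$ there is an $n$ with label $\ell$ such that $|X\cap B_n|>t(n)^k$.

The set $\omega$ is $\ell$-large, and if the union of two definable sets is $\ell$-large then so is one of them. The following sets are not $\ell$-large: bounded sets; the union of the $B_n$ with $n$ of label other than $\ell$; and, for definable $F:\omega^r\to\omega$, the set
\begin{equation}\label{eq:compress}
\bigcup_n\bigl(B_n\cap F\bigl[[0,t(n))^r\bigr]\bigr).
\end{equation}

\begin{lemma}\label{types}
Let $\M_0$ be suitable. There are formulas $d_\varphi(\ell,\bar y)$, all using the same single parameter from $M_0$, such that for every $\M\succ\M_0$ and $\ell\in\omega^\M$,
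\[
p_\ell=\{\varphi(x,\bar b):\M\models d_\varphi(\ell,\bar b)\}
\]
is a complete type over $\M$ that contains $x\in\omega$, and each formula in it defines a set whose intersection with $\omega$ is $\ell$-large.
\end{lemma}
\begin{proof}
If $\M_0\models\ZFC$, take as parameter a sequence $(U_\ell:\ell\in\omega)$ in $\M_0$, where $U_\ell$ is an ultrafilter on $\omega$ consisting of $\ell$-large sets. Let $d_\varphi(\ell,\bar y)$ say that $\{x\in\omega:\varphi(x,\bar y)\}\in U_\ell$.

For enumerated models we adapt the construction of MacDowell and Specker \cite{MS}. List the parameter-free formulas in two number variables as $\varphi_k(x,u)$, $k<\omega$. Since $f$ is onto, every definable family of subsets of $\omega$ is included in one of these families. We define $\ell$-large sets $\omega=X_0\supseteq X_1\supseteq\cdots$, each by a formula whose only parameter is $\ell$.

Given $X_k$, define $\varepsilon_k(u)\in\{0,1\}$ by recursion on the number $u$, preferring $1$, so that all the sets
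\[
Y_u=\{x\in X_k:\forall v<u\ \varphi_k(x,v)^{\varepsilon_k(v)}\}
\]
are $\ell$-large. This recursion can be carried out in the model, since largeness of $Y_u$ is a first-order property of $\ell$ and the finite sequence $\varepsilon_k\restriction u$. Let $n_u$ be the least $n$ with label $\ell$ such that $|Y_u\cap B_n|>t(n)^u$, and put
\[
X_{k+1}=\bigcup_u(Y_u\cap B_{n_u}).
\]
This set is $\ell$-large, and $X_{k+1}\setminus Y_u$ is bounded for every $u$.

Consequently, any finitely many of the formulas $\varphi_k(x,u)^{\varepsilon_k(u)}$ have an $\ell$-large intersection. These formulas generate the required type, and the definitions of the $\varepsilon_k$ supply the $d_\varphi$.
\end{proof}

\subsection{Recognizing the generators}
For $\M\prec\N$ and $A\subseteq\omega^\N$, let $\cl_\M(A)$ be the set of numbers of $\N$ definable from $M\cup A$. Equivalently, it consists of the values $F(\bar a)$, where $F:\omega^r\to\omega$ is definable over $M$ and $\bar a\in A^r$. Note that $\cl_\M(\varnothing)=\omega^\M$.

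\begin{definition}\label{def:marker}
A number $n$ of $\N$ is a \emph{marker over $\M$} if the set $C=\cl_\M([0,t(n+1)))$ satisfies:
\begin{enumerate}[label=(\roman*)]
\item $C$ is an initial segment of $\omega^\N$, and $C\ne\cl_\M([0,t(n)))$;
\item there is no number $x\notin C$ for which $\cl_\M(C\cup\{x\})$ is an initial segment of $\omega^\N$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{markers}
Let $I$ be a nonempty linear order with no last element, in which no element has an immediate successor. Form $\M[I]$ using types $p_{\ell_i}$ with $\ell_i\in\omega^\M$, and let $\N$ be tame over $\M[I]$. Define $n_i$ by $c_i\in B_{n_i}$. Then $n_i$ has label $\ell_i$, and $i\mapsto n_i$ is strictly increasing and cofinal in $\omega^{\M[I]}$. The markers over $\M$ that lie in $\M[I]$ are exactly the $n_i$.
\end{lemma}
\begin{proof}
Let $\Omega_{<i}$ and $\Omega_{\leq i}$ be the sets of numbers of $\M[{<}i]$ and $\M[{\leq}i]$. By tameness they are initial segments of $\omega^\N$. Since $p_{\ell_i}$ avoids the sets that are not $\ell_i$-large, $n_i$ has label $\ell_i$ and lies in $\Omega_{\leq i}\setminus\Omega_{<i}$. This gives monotonicity and cofinality. Moreover, $c_i$ lies in no set of the form \eqref{eq:compress} definable over $M$, so
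\begin{equation}\label{eq:jump}
c_i\notin\cl_\M([0,t(n_i))),\qquad\cl_\M([0,t(n_i+1)))=\Omega_{\leq i}.
\end{equation}
Thus $n_i$ satisfies (i).

For (ii), suppose $D=\cl_\M(\Omega_{\leq i}\cup\{x\})$ is an initial segment. The type of $x$ over $\M[I]$ is definable over $\M[S]$ for some finite $S\subseteq I$. Choose $j>i$ that is no larger than any member of $S$ above $i$. By Lemma~\ref{iteration}(a), the type of $x$ over $\M[{<}j]$ is definable over $\M[{\leq}i]$. Lemma~\ref{tame}(c) now gives
\[
D\cap\Omega_{<j}=\Omega_{\leq i}.
\]
There is an index strictly between $i$ and $j$, so $\Omega_{<j}\ne\Omega_{\leq i}$. The initial segments $D$ and $\Omega_{<j}$ are comparable, and therefore $D=\Omega_{\leq i}$. Hence $x\in\Omega_{\leq i}$, and $n_i$ is a marker.

Conversely, let $n\in\M[I]$ be a marker, with $C$ as in Definition~\ref{def:marker}. By (i), $n\notin M$. Hence $n\in\Omega_{\leq i}\setminus\Omega_{<i}$ for some $i$, by Lemma~\ref{iteration}(b). Then $\Omega_{<i}\subseteq C\subseteq\Omega_{\leq i}$, so $\cl_\M(C\cup\{c_i\})=\Omega_{\leq i}$. By (ii), $c_i\in C$ and $C=\Omega_{\leq i}$. By \eqref{eq:jump}, the first fact excludes $n<n_i$, and the second, together with (i), excludes $n>n_i$.
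\end{proof}

\subsection{Marking orbits}
Let a group $G$ act on a suitable $\M$ by automorphisms in the full language, fixing the parameter of Lemma~\ref{types}. Then $g(p_\ell)=p_{g(\ell)}$ for $g\in G$. List the orbits of $G$ on $\omega^\M$ as $(O_\xi:\xi<\mu)$. Here we may take $\mu$ to be an infinite cardinal, since standard numbers are fixed.

\begin{definition}\label{def:marking}
For a standard number $e$, the \emph{marking extension of $\M$ with tag $e$} is the iterated ultrapower along
\[
I=\sum_{\xi<\mu}\bigl(\{*_\xi\}+O_\xi\times\mathbb Q\bigr),
\]
with the type $p_{2e}$ at each $*_\xi$ and the type $p_{2\ell+1}$ at $(\ell,q)$. Each $O_\xi$ is ordered as in $\M$, and $O_\xi\times\mathbb Q$ is ordered lexicographically. The markers $n_{*_\xi}$ are called \emph{delimiters}.
\end{definition}

This order satisfies the hypothesis of Lemma~\ref{markers}. The group $G$ acts on it by fixing each $*_\xi$ and putting $g(\ell,q)=(g(\ell),q)$. By Lemma~\ref{iteration}(c), the action of $G$ extends to $\M[I]$.

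\begin{lemma}\label{orbits}
Let $\N$ be tame over a marking extension of $\M$. Suppose $h\in\Aut(\N)$ satisfies
\begin{equation}\label{eq:commute}
h[\cl_\M(A)]=\cl_\M(h[A])\quad\text{for all }A\subseteq\omega^\N.
\end{equation}
Then $h$ maps each $G$-orbit on $\omega^\M$ onto itself.
\end{lemma}
\begin{proof}
The map $h$ preserves arithmetic, so by \eqref{eq:commute} it permutes the markers over $\M$. It therefore induces an automorphism of the linear order of markers with even label. By Lemma~\ref{markers}, the delimiters form a well-ordered initial segment of that order, so each delimiter is fixed. Thus $h$ permutes the markers strictly between $n_{*_\xi}$ and $n_{*_{\xi+1}}$. Their labels are exactly the numbers $2\ell+1$ with $\ell\in O_\xi$. Hence $h[O_\xi]=O_\xi$.
\end{proof}

\section{Markers meet Fodor's lemma}\label{sec:uncountable}

\subsection{Towers}
Fix a suitable $\M$, the types $p_\ell$ given by Lemma~\ref{types} for $\M$, and a linearly ordered structure $\K$. Put $G=\Aut(\K)$. Let $\N_0$ be the iterated ultrapower of $\M$ along the order of $\K$, using $p_0$ at every index, and call its generators $a_k$, $k\in K$. The group $G$ acts on $\N_0$ by fixing $M$ pointwise and putting $g(a_k)=a_{g(k)}$.

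A \emph{tower} is a continuous chain $(\N_\xi)$ of limit length that starts with $\N_0$ and has the following successor steps. The model $\N_{\xi+1}$ is a marking extension of $\N_\xi$, possibly followed by an iterated ultrapower using canonical extensions of admissible types over $\M$. We let $G$ fix the generators of this second step. Then $G$ acts on the union $\N$ of the tower, and $\N$ is tame over every intermediate stage.

\begin{lemma}\label{closure}
The action embeds $G$ in $\Aut(\N/M)$ as a topological group. If $h\in\Aut(\N)$ maps every $G$-orbit on $\omega^\N$ onto itself, then $h$ agrees on $\omega^\N$ with an element of $G$.
\end{lemma}
\begin{proof}
Every $x\in N$ has a finite \emph{support} $S\subseteq K$, meaning that each $g\in G$ that fixes $S$ pointwise fixes $x$. This follows by induction along the tower: $x$ is definable from $M$ and finitely many generators, the generator indexed by $(\ell,q)$ is fixed whenever $\ell$ is, and all other generators added after $\N_0$ are fixed by $G$. Supports give continuity of the action, and the equations $g(a_k)=a_{g(k)}$ show that it is a topological embedding.

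Tuples of numbers are coded by numbers, so $h$ agrees on each tuple of numbers with some element of $G$. It permutes the $a_k$, and the induced permutation $g$ of $K$ agrees on each finite set with an automorphism of $\K$. Hence $g\in G$. Given a number $x$ with support $S$, choose $g'\in G$ that agrees with $h$ on $x$ and on all $a_k$ with $k\in S$. Then $g$ and $g'$ agree on $S$, so $g(x)=g'(x)=h(x)$.
\end{proof}

\subsection{Uncountable realizations}

\begin{theorem}\label{uncountable}
Let $\M$ be suitable and let $\K$ be a linearly ordered structure. Then $\M$ has a tame extension $\N$ with $\omega^\N\ne\omega^\M$ such that
\[
|N|=\max(\aleph_1,|M|,|K|),\qquad\Aut(\N)=\Aut(\N/M)\topiso\Aut(\K).
\]
\end{theorem}
\begin{proof}
We build a tower of length $\omega_1$, with all tags equal to $0$, such that
\begin{equation}\label{eq:cover}
\text{for each $a\in N_\xi$, some finite sequence $s$ of $\N_{\xi+1}$ has $a^{\N_\xi}$ contained in its range.}
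\end{equation}
For enumerated models no second step is needed: take $s=f\restriction c$, where $c$ is any new number.

For $\M\models\ZFC$, choose for each ordinal $\alpha>0$ of $\M$ an ultrafilter $W_\alpha\in M$ on the set of finite sequences from $V_\alpha$ that contains $\{s:x\in\ran s\}$ for every $x\in V_\alpha$. It defines an admissible type. In each second step, use all these types, in the order of the ordinals of $\M$. Every generator of the tower lies in a set of $\M$, so by Replacement every element of the tower has rank below an ordinal of $\M$. This gives \eqref{eq:cover}.

Each successor step properly extends the previous model and preserves its cardinality, so the union $\N$ has the stated size. Fix $h\in\Aut(\N)$. By Lemma~\ref{closure}, it suffices to prove that $h\in G$.

\medskip\noindent\textbf{Step 1.} \emph{For each $a\in N$, the equation $h[a^{\N_\delta}]=h(a)^{\N_\delta}$ holds for a closed unbounded set of $\delta<\omega_1$.}

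Let $a\in N_\xi$, and take $s$ as in \eqref{eq:cover}. The finite set $\ran h(s)$ belongs to some $N_\eta$. By Lemma~\ref{tame}(b), so do all its members. Thus $h[a^{\N_\xi}]\subseteq N_\eta$. The same applies to $h^{-1}$ and $h(a)$, and we take the limit ordinals closed under the two resulting maps $\xi\mapsto\eta$.

\medskip\noindent\textbf{Step 2.} \emph{For a closed unbounded set of $\delta$, the map $h$ commutes with $\cl_{\N_\delta}$ in the sense of \eqref{eq:commute}.}

For models of $\ZFC$, apply Step 1 to the set of all finitary functions on $\omega$, which is fixed by $h$.

Suppose the models are enumerated. Let $F:\omega^r\to\omega$ be definable in $\N$ without parameters, and let $R$ be the graph of $hFh^{-1}$. We show that $R$ is definable in $\N$. For each number $m$, the set $R\cap[0,m)^{r+1}$ is the $h$-image of a finite set of $\N$, and so is a finite set of $\N$. Taking $m$ above $\omega^{\N_\delta}$ and using tameness, we see that $R\cap N_\delta^{r+1}$ is definable in $\N_\delta$, say by $\varphi_\delta(\bar x,b_\delta)$.

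By Fodor's lemma there are a stationary set $E$ of limit ordinals, a formula $\varphi$ and an ordinal $\eta<\min E$ such that $\varphi_\delta=\varphi$ and $b_\delta\in N_\eta$ for all $\delta\in E$. If $\delta<\delta'$ are in $E$, then $\varphi(\bar x,b_\delta)$ and $\varphi(\bar x,b_{\delta'})$ are equivalent in $\N_\delta$, and hence in $\N$. So any one of these formulas defines $R$.

There are only countably many $F$. Hence all the functions $hFh^{-1}$ and $h^{-1}Fh$ are definable over a single $N_\eta$. Let $\delta\geq\eta$ satisfy $h[\omega^{\N_\delta}]=\omega^{\N_\delta}$, as provided by Step 1. An element of $\cl_{\N_\delta}(A)$ has the form $F(u,\bar a)$, with $F$ parameter-free, $u\in\omega^{\N_\delta}$ and $\bar a$ from $A$. Its image is
\[
(hFh^{-1})(h(u),h(\bar a))\in\cl_{\N_\delta}(h[A]).
\]
The reverse inclusion follows by using $h^{-1}$.

\medskip\noindent\textbf{Step 3.} \emph{We have $h\in G$.}

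By Step 2 and Lemma~\ref{orbits}, $h$ preserves every $G$-orbit on $\omega^\N$. By Lemma~\ref{closure}, after composing with an element of $G$ we may assume that $h$ fixes every number. We show that $h$ is then the identity.

Let $x\in N$, and let $a$ be a transitive set of $\N$ containing $x$. Choose $\delta$ as in Step 1 for $a$, with $x,a,h(a)\in N_\delta$, and choose $s$ as in \eqref{eq:cover} for $a$ and $\delta$. Since $h$ fixes the numbers, for $y\in a^{\N_\delta}$ we have
\[
h(y)=y'\iff\N\models\exists i\,\bigl(s(i)=y\land h(s)(i)=y'\bigr).
\]
By tameness, $h\restriction a^{\N_\delta}$ is definable in $\N_\delta$. There it is an $\in$-isomorphism between the transitive sets $a$ and $h(a)$, so it is the identity by $\in$-induction. Hence $h(x)=x$.
\end{proof}

\section{Markers meet Paris models}\label{sec:countable}

A countable tower offers no closed unbounded sets. Instead, we first prepare the base model so that its ordinals cannot be moved.

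\subsection{Preparing the base model}

\begin{lemma}\label{paris}
Every countable $\M\models\ZFC$ has a countable elementary $\omega$-end extension $\M^*$, with an element $z$, such that:
\begin{enumerate}[label=(\alph*)]
\item Every ordinal of $\M^*$ is definable from $z$ and $\omega^\M$.
\item Let $\tau$ be an ordinal-valued class function definable from $\omega^\M$, and let $U\in M^*$ be an ultrafilter on $\omega$ in $\M^*$. No function $F\in M^*$ with domain $\omega$ satisfies both of the following conditions:
\begin{itemize}
\item $\{n:\tau(F(n))<\tau(z)\}\in U$;
\item $\{n:\theta(F(n))\}\in U$ for every formula $\theta(x)$ over $\omega^\M$ that holds of $z$.
\end{itemize}
\end{enumerate}
\end{lemma}
\begin{proof}
Expand $\M$ to an enumerated model, and take its ultrapower by $p_0$, with generator $c$. Let $\M_1$ be the $\Lset$-reduct of this ultrapower, and put $z=f\restriction c$. Let $T_1$ be the complete theory of $\M_1$ with constants for $z$ and for the elements of $\omega^\M$. Each element of $M$ is $z(u)$ for some $u\in\omega^\M$, so every model of $T_1$ can be regarded as an elementary extension of $\M$. We show that countably many types are not isolated over $T_1$.

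The first type says that $x$ is an ordinal not definable from the constants. As Paris observed, it is not isolated, because a nonempty definable class of ordinals has a least member.

Next let $\tau$ be as in (b), and let $v$ be a class function definable from $\omega^\M$ such that $v(z)$ is an ultrafilter on $\omega$. Let $\Sigma(F)$ say that $F$ is a function on $\omega$ satisfying the two conditions in (b) for $U=v(z)$. Suppose that a consistent formula $\varphi(F,z)$ implies $\Sigma(F)$ over $T_1$, and work in $\M_1$. By retaining only the solutions of least rank that are functions on $\omega$, we may assume that for every $x$ the solutions of $\varphi(F,x)$ form a set of such functions.

Put $y\lhd x$ if $\tau(y)<\tau(x)$ and $y\in\ran F$ for some solution $F$ of $\varphi(F,x)$. This relation is set-like and well-founded. Recursion on it gives a formula $W(x)$ over $\omega^\M$ such that
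\[
W(x)\iff\exists F\,\bigl(\varphi(F,x)\land\{n:\tau(F(n))<\tau(x)\land\neg W(F(n))\}\in v(x)\bigr).
\]
If $W(z)$ holds, then a witness $F$ violates $\Sigma$ for $\theta=W$. If $W(z)$ fails, then $\Sigma$ for $\theta=\neg W$ shows that any solution of $\varphi(F,z)$ witnesses $W(z)$. Both cases are contradictory, so $\Sigma$ is not isolated.

Let $\M^*$ be a countable model of $T_1$ omitting all these types. Then (a) holds. A well-ordering of $\mathcal P(\mathcal P(\omega))$ taken from $\M$ is definable from the constants, so by (a) every ultrafilter on $\omega$ in $\M^*$ has the form $v(z)$. This gives (b).

Finally, every number of $\M^*$ is definable from the constants. If it is below an element of $\omega^\M$, then the same definition yields an element of $\omega^\M$ in the $\omega$-end extension $\M_1$, and $T_1$ records this equality. So $\M^*$ is an $\omega$-end extension of $\M$.
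\end{proof}

\subsection{Countable realizations}

\begin{theorem}\label{countable}
Let $\M\models\ZFC$ and the linearly ordered structure $\K$ both be countable. Then $\M$ has a countable proper elementary $\omega$-end extension $\N$ with $\Aut(\N)=\Aut(\N/M)\topiso\Aut(\K)$.
\end{theorem}
\begin{proof}
Take $\M^*$ and $z$ from Lemma~\ref{paris}. Build a tower $(\N_e:e<\omega)$ over $\M^*$ in which $\N_{e+1}$ is the marking extension of $\N_e$ with tag $e$. Its union $\N$ is countable. All generators are numbers, so every element of $\N$ has the form $F(d)$, where $F\in M^*$ is a function on $\omega$ and $d\in\omega^\N$. Writing $\cl$ for $\cl_{\M^*}$, we also have
\begin{equation}\label{eq:base}
\cl_{\N_e}(A)=\cl(A\cup\omega^{\N_e}).
\end{equation}
Fix $h\in\Aut(\N)$. Again we must show that $h\in G=\Aut(\K)$.

\medskip\noindent\textbf{Step 1.} \emph{There is a number $d$ such that $h[\cl(A)]=\cl(h[A])$ whenever $[0,d]\subseteq A\subseteq\omega^\N$.}

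Let $w\in M^*$ be a bijection from an ordinal onto the set of finitary functions on $\omega$. Choose a number $d_0$ above $h[\omega^\M]$ such that $h(w)$ and $h(z)$ are definable from $M^*$ and $[0,d_0]$. If $F=w(\xi)$ belongs to $M^*$, then $h(F)=h(w)(h(\xi))$. By Lemma~\ref{paris}(a), $h(\xi)$ is definable from $h(z)$ and $h[\omega^\M]$. Hence
\[
h[\cl(A)]\subseteq\cl(h[A]\cup[0,d_0])\quad\text{for all }A.
\]
Choose $d_1$ in the same way for $h^{-1}$, and let $d=\max(h^{-1}(d_0),d_1)$.

\medskip\noindent\textbf{Step 2.} \emph{The map $h$ agrees on $\omega^\N$ with an element of $G$.}

By \eqref{eq:base}, a number outside $\N_e$ is a marker over $\M^*$ if and only if it is a marker over $\N_e$. So by Lemma~\ref{markers}, the markers over $\M^*$ that lie outside $\N_0$ and have label $2e$ are exactly the delimiters added in $\N_{e+1}$. They are cofinal in $\omega^{\N_{e+1}}$.

Let $e$ be so large that $\N_e$ contains $d$ and all of $h^{-1}[\omega^{\N_0}]$. By Step 1, $h$ sends markers above $d$ to markers. It therefore sends the delimiters with label $2e$ to markers outside $\N_0$ with label $2e$. It follows that $h[\omega^{\N_{e+1}}]\subseteq\omega^{\N_{e+1}}$.

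The same argument applies to $h^{-1}$, so $h[\omega^{\N_e}]=\omega^{\N_e}$ for all large $e$. By Step 1 and \eqref{eq:base}, $h$ commutes with $\cl_{\N_e}$ for all large $e$. Now apply Lemmas~\ref{orbits} and~\ref{closure}.

\medskip
After composing with an element of $G$, we may assume from now on that $h$ fixes every number.

\medskip\noindent\textbf{Step 3.} \emph{The map $h$ fixes every ordinal of $\M^*$.}

Such an ordinal is $\tau(z)$ for some $\tau$ as in Lemma~\ref{paris}(b). If it is moved, we may assume that $h(\tau(z))<\tau(z)$, replacing $h$ by $h^{-1}$ if necessary. Write $h(z)=F(m)$ with $F\in M^*$ and $m\in\omega^\N$. By tameness and Separation, the subsets of $\omega$ in $\M^*$ that contain $m$ in $\N$ are the members of an ultrafilter $U\in M^*$. Since $h$ fixes $\omega^\M$, the element $F(m)$ has the same type over $\omega^\M$ as $z$, and $\tau(F(m))<\tau(z)$. Thus $F$ and $U$ contradict Lemma~\ref{paris}(b).

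\medskip\noindent\textbf{Step 4.} \emph{The map $h$ is the identity.}

By Lemma~\ref{faithful}, it suffices to show that $h$ fixes each ordinal $\beta$ of $\N$. Since $\beta$ is a value of a function on $\omega$ from $\M^*$, it belongs in $\N$ to a set $s_0\in M^*$ which $\M^*$ regards as a countable subset of an ordinal $\lambda$. In $\M^*$, let $Q$ be the set of countable subsets of $\lambda$, and let $w$ be a bijection from an ordinal onto $Q$. Write $h(w)=H_0(m)$ and $h^{-1}(w)=H_1(m)$, with $H_0,H_1\in M^*$ and $m\in\omega^\N$.

Define $\Psi:Q\to Q$ in $\M^*$ as follows. If $s=w(\xi)$, let $\Psi(s)$ be the union of $s$ and all those values $H_j(n)(\xi)$, for $j<2$ and $n\in\omega$, that are defined and lie in $Q$. By Step 3, $h$ fixes $Q$ and every such index $\xi\in M^*$. Therefore
\begin{equation}\label{eq:psi}
\N\models h(s)\cup h^{-1}(s)\subseteq\Psi(s)\qquad\text{for each }s\in Q^{\M^*}.
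\end{equation}
Still in $\M^*$, put $s_{\eta+1}=\Psi(s_\eta)$, take unions at limits, and let $S=\bigcup_{\eta<\omega_1}s_\eta$.

Each member $y$ of $S$ in $\N$ is a value of a function from $\omega$ to $S$ that belongs to $\M^*$. So $y\in s_\eta$ for some countable ordinal $\eta$ \emph{of $\M^*$}. By \eqref{eq:psi}, both $h(y)$ and $h^{-1}(y)$ belong to $s_{\eta+1}$. Hence $h(S)=S$.

Since $h$ fixes all numbers, it fixes every relation on $\omega$, and so every countable ordinal of $\N$. It then fixes every relation on $\omega_1^\N$, and so every ordinal below $\omega_2^\N$. The order type of $S$ is below $\omega_2^\N$, and $h$ fixes the increasing enumeration of $S$. Thus $h$ fixes every member of $S$, including $\beta$.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem A]
Append to $\K$ a copy of the well-order $\kappa$, and add a predicate for $K$. This leaves the topological group $\Aut(\K)$ unchanged, so we may assume that $|K|=\kappa$. Part (1) is Theorem~\ref{countable} for countable $\kappa$, and Theorem~\ref{uncountable} for uncountable $\kappa$.

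For (2), apply Theorem~\ref{uncountable} to the enumerated model given by Lemma~\ref{enumerate}(b), or by Lemma~\ref{enumerate}(a) if $\M$ is countable, and take the $\Lset$-reduct. For (3), use Lemma~\ref{enumerate}(c) instead, and compose the two end embeddings.
\end{proof}

\begin{proof}[Proof of Theorem B]
Every $G\in\Grpr$ is the automorphism group of a linearly ordered structure, so Theorem A(2), applied to any model of $T$, gives $G\in\G(T)$. If $T$ proves $\KWP_n$, then by Lemma~\ref{faithful} the automorphism group of each model of $T$ acts faithfully on its ordinals, and so is right-orderable.
\end{proof}

\section{Obstructions in the absence of Choice}\label{sec:limits}

The next proposition is a converse to Lemma~\ref{faithful}. Its proof runs a Scott analysis to a nonstandard stage. The use of nonstandard ordinals to obtain automorphisms that fix all ordinals goes back to Cohen \cite{Cohen}.

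\begin{proposition}\label{dichotomy}
Let $\N$ be a countable model of $\ZF$ with nonstandard numbers. Then $\N$ has a nontrivial automorphism fixing all ordinals if and only if $\KWP_n$ fails in $\N$ for every standard $n$.
\end{proposition}
\begin{proof}
One direction is Lemma~\ref{faithful}. For the other, work first inside $\N$. For a finite sequence $\bar x$ and an ordinal $\alpha>0$, let $\rho_0^\alpha(\bar x)$ be a canonical ordinal code for the atomic diagram of $\bar x$ and the ranks of its entries. Put
\[
\rho_{k+1}^\alpha(\bar x)=\{\rho_k^\alpha(\bar xu):u\in V_\alpha\}.
\]
By induction on $k$, the equation $\rho_k^\alpha(\bar x)=\rho_k^\alpha(\bar y)$ implies $\rho_0^\alpha(\bar x)=\rho_0^\alpha(\bar y)$. Since ranks are recorded, a second induction shows that it also implies $\rho_k^\beta(\bar x)=\rho_k^\beta(\bar y)$ for $0<\beta<\alpha$. Write $\bar x\equiv_k\bar y$ if it holds for all $\alpha$. This relation is definable uniformly in $k$.

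Suppose $\bar x\equiv_{k+1}\bar y$, and let $u$ be any set. For $\alpha>\operatorname{rank}(u)$, the sets
\[
\{v:\rho_k^\alpha(\bar xu)=\rho_k^\alpha(\bar yv)\}
\]
are nonempty subsets of $V_{\operatorname{rank}(u)+1}$, and they decrease with $\alpha$. By Replacement they stabilize, so $\bar xu\equiv_k\bar yv$ for some $v$.

Suppose $\equiv_k$ is equality on single sets. Then, again by Replacement, every set $A$ is mapped injectively by some $\rho_k^\alpha$, and its image is contained in $\mathcal P^k(\gamma)$ for some ordinal $\gamma$. So $\KWP_k$ holds.

By hypothesis, for every standard $k$ there are therefore distinct $x,y\in N$ with $x\equiv_ky$. By overspill, the same is true for some nonstandard $k$. The pairs of tuples that are $\equiv_k$-equivalent for some nonstandard $k$ form a back-and-forth system. As $\N$ is countable, this system yields an automorphism sending $x$ to $y$. It leaves ranks unchanged, so it fixes every ordinal.
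\end{proof}

\begin{proof}[Proof of Theorem C]
(1) Monro \cite{Monro} proved that $\ZF+\neg\KWP_n$ is consistent for each $n<\omega$; see also \cite[Section 10]{Karagila}. Since $\KWP_n$ implies $\KWP_{n+1}$, the recursive theory $T=\ZF+\{\neg\KWP_n:n<\omega\}$ is consistent. By G\"odel's second incompleteness theorem, so is $T+\neg\operatorname{Con}(T)$. Every model of the latter has nonstandard numbers, so by Proposition~\ref{dichotomy} none of its countable models is rigid.

(2) We use the following special case of Shelah's theorem on trees with no undefined branches \cite{ShTrees}. Every consistent extension of $\ZF$ has a model $\M$ such that, for each tree of height $\omega$ in the sense of $\M$, every external branch meeting all levels is definable in $\M$. Apply this to $\ZF$ together with the assertion that some sequence $(P_n:n\in\omega)$ of pairs has no choice function, which is consistent by \cite{CohenBook}.

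Suppose $\N$ is a proper elementary $\omega$-end extension of $\M$, and let $c$ be a new number. In $\N$ there is a choice function $s$ for $(P_n:n<c)$. For $m\in\omega^\M$, the restriction $s\restriction m$ belongs to a finite set of $\M$, and such sets acquire no new members in $\N$. So these restrictions form a branch through the tree of finite partial choice functions in $\M$. This branch is definable, and it gives a choice function for the whole sequence in $\M$, a contradiction.
\end{proof}

\section{Questions}\label{sec:questions}

For a completion of $\ZF$ that refutes every $\KWP_n$, Theorem B gives only a lower bound on the spectrum. The inclusion can be strict, by Cohen's construction of an involution \cite{Cohen}.

\medskip\noindent\textbf{Question 1.} Which classes of groups have the form $\G(T)$ for a completion $T$ of $\ZF$? Is $\G(T)$ always closed under subgroups?

\medskip
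Our construction of countable models uses Choice, while the obstruction in Proposition~\ref{dichotomy} requires the failure of all the principles $\KWP_n$. We have not settled the cases in between.

\medskip\noindent\textbf{Question 2.} Does Theorem A(2) hold with $\kappa=\aleph_0$ for countable models of $\ZF+\LM$, or of $\ZF+\KWP_n$?

\begin{thebibliography}{99}
\raggedright
\bibitem{CohenBook} P. J. Cohen, \emph{Set Theory and the Continuum Hypothesis}, Benjamin, 1966.
\bibitem{Cohen} P. J. Cohen, Automorphisms of set theory, in \emph{Proceedings of the Tarski Symposium}, American Mathematical Society, 1974, pp. 325--330.
\bibitem{LM} A. Enayat, On the Leibniz--Mycielski axiom in set theory, \emph{Fundamenta Mathematicae} \textbf{181} (2004), 215--231.
\bibitem{EParis} A. Enayat, Models of set theory with definable ordinals, \emph{Archive for Mathematical Logic} \textbf{44} (2005), 363--385.
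\bibitem{E} A. Enayat, \emph{Automorphism groups of models of set theory}, arXiv:2611.41031, 2026.
\bibitem{Feferman} S. Feferman, Some applications of the notions of forcing and generic sets, \emph{Fundamenta Mathematicae} \textbf{56} (1965), 325--345.
\bibitem{Gaifman} H. Gaifman, Models and types of Peano's arithmetic, \emph{Annals of Mathematical Logic} \textbf{9} (1976), 223--306.
\bibitem{Karagila} A. Karagila, Iterating symmetric extensions, \emph{Journal of Symbolic Logic} \textbf{84} (2019), 123--159.
\bibitem{KS} R. Kossak and J. H. Schmerl, \emph{The Structure of Models of Peano Arithmetic}, Oxford University Press, 2006.
\bibitem{MS} R. MacDowell and E. Specker, Modelle der Arithmetik, in \emph{Infinitistic Methods}, Pergamon Press, 1961, pp. 257--263.
\bibitem{Monro} G. P. Monro, Models of ZF with the same sets of sets of ordinals, \emph{Fundamenta Mathematicae} \textbf{80} (1973), 105--110.
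\bibitem{Paris} J. B. Paris, Minimal models of ZF, in \emph{Proceedings of the Bertrand Russell Memorial Logic Conference}, Leeds, 1973, pp. 327--331.
\bibitem{SchmerlRC} J. H. Schmerl, Recursively saturated, rather classless models of Peano arithmetic, in \emph{Logic Year 1979--80}, Lecture Notes in Mathematics 859, Springer, 1981, pp. 268--282.
\bibitem{Schmerl} J. H. Schmerl, Automorphism groups of models of Peano arithmetic, \emph{Journal of Symbolic Logic} \textbf{67} (2002), 1249--1264.
\bibitem{ShTrees} S. Shelah, Models with second order properties II. Trees with no undefined branches, \emph{Annals of Mathematical Logic} \textbf{14} (1978), 73--87.
\bibitem{ShBA} S. Shelah, \emph{Compactness of the quantifier on ``Complete embedding of BA's''}, arXiv:1601.03596, 2016.
\end{thebibliography}
\end{document}
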